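\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathscr C}
\newcommand{\LL}{\mathscr L}
\newcommand{\A}{\mathscr A}
\newcommand{\T}{\mathscr T}
\newcommand{\N}{\mathscr N}
\newcommand{\f}{\mathfrak f}
\newcommand{\sK}{\mathsf K}
\newcommand{\sX}{\mathsf X}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sk}{\mathsf k}
\newcommand{\ssb}{\mathsf b}
\newcommand{\ssc}{\mathsf c}
\newcommand{\ssp}{\mathsf p}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}

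\title{The sharp deposition scale for KPZ-type growth driven by a boundary diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dembo and Yang derived a regularized KPZ-type equation from an interface that grows around a reflecting Brownian particle. They asked how fast the regularization can be removed in the growth model itself. We answer this for planar domains. Let the particle have speed $\e^{-1}$ and deposit on a scale $\eta\to0$. If $\eta\gg\sqrt\e$, the height fluctuations converge, globally in time and in H\"older norm, to the Cole--Hopf solution of a singular KPZ-type equation. If $\eta\asymp\sqrt\e$, they converge instead to a stochastic equation of Michelson--Sivashinsky type. Among widths bounded below by a power of $\e$, the condition $\eta\gg\sqrt\e$ is necessary as well as sufficient for the first convergence.
\end{abstract}

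\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Laplacian growth, an interface advances where a diffusing particle meets it. It is natural to ask whether the fluctuations of such an interface obey the Kardar--Parisi--Zhang (KPZ) equation. Dembo and Yang \cite{DY} studied this question for a continuum model in which a particle of speed $\e^{-1}$ deposits mass through a smooth kernel $K$, and the deposited height changes the metric in which the particle moves.

Their main result \cite[Theorem 1.5]{DY} keeps $K$ fixed and gives a regularized KPZ-type limit up to a blow-up time. For planar domains they then remove the regularization from the limit equation, in a weak topology and up to a random time \cite[Theorem 1.6]{DY}. This gives a singular limit of the growth model when $K$ shrinks at an unspecified slow rate. They ask for a quantitative rate, and whether the limit is a Cole--Hopf solution with infinite lifetime \cite[Remark 1.7 and the discussion after it]{DY}.

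We determine the rate for planar domains. Write $\eta$ for the width of $K$.
\begin{enumerate}
\item The fluctuations converge on every time interval whenever $\eta\to0$ and $\sqrt\e/\eta$ has a finite limit (Theorem \ref{thm:main}). A new nonlocal term appears when this limit is positive.
\item The limit equations are globally well posed, and for $\eta\gg\sqrt\e$ the limit is a Cole--Hopf solution (Theorem \ref{thm:spde}).
\item The condition $\eta\gg\sqrt\e$ cannot be relaxed (Theorem \ref{thm:sharp}).
\end{enumerate}

\subsection{The random growth with a shrinking kernel}
Let $\mathbb M\subset\R^2$ be a compact connected domain whose boundary $\Sigma$ is smooth and has total length $1$. The boundary may have several components. We write $x$ for arc length, $f'=\partial_xf$, $\Delta=\partial_x^2$ and $P_t=e^{t\Delta}$.

In a collar of $\Sigma$, the Euclidean metric is $d\rho^2+a(x,\rho)^2dx^2$, where $\rho$ is the distance to $\Sigma$. Fix a smooth function $\vartheta(\rho)\in[0,1]$ supported in the collar, with $\vartheta(0)=1$. For a function $m\ge0$ on $\Sigma$, let $\mathbf g_m$ be the Euclidean metric plus $\vartheta(\rho)m(x)dx^2$. Its Dirichlet-to-Neumann map is $\LL_mf=\partial_\rho U|_\Sigma$, where $U$ is the $\mathbf g_m$-harmonic extension of $f$. Put $\LL=\LL_0$.

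We identify an even Schwartz function on $\R$ with the convolution operator that it defines on each component of $\Sigma$. Thus $P_t$ is identified with the Gaussian density $\ssp_t$ of variance $2t$. Fix a real even Schwartz function $\sK$ with $\int\sK=1$, for instance a compactly supported bump. For $\eta=\eta(\e)\to0$, let $K=\eta^{-1}\sK(\cdot/\eta)$, and write $K(x,z)$ for its kernel on $\Sigma$.

\begin{construction}\label{con}
The height $I$ and the c\`adl\`ag particle $q_t\in\Sigma$ satisfy
\[
\partial_tI=\Delta I+\e^{-1/4}V_tK(\cdot,q_t),\qquad m_t=(I_t')^2,\qquad V_t=\int_\Sigma\sqrt{1+m_t}.
\]
For every smooth $f$, the process $f(q_t)-\e^{-1}\int_0^t\LL_{m_s}f(q_s)ds$ is a local martingale. The fluctuation field is
\[
Y=Y^\e=\e^{-1/4}(I-\e^{-1/4}t).
\]
The initial profile $Y_0$ is smooth and independent of $\e$, and $q_0$ is any point of $\Sigma$.
\end{construction}

This is the planar case of \cite[Construction 1.1]{DY}, expressed through the generator given in \cite[Section 5]{DY}. We take $\mathbf g_0$ to be Euclidean, as in the limit equation there. Our results hold for any process with the stated properties.

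Let $G$ be the inverse of $-\LL$ on functions of mean zero, with $G1=0$. Let $W$ be the Wiener process with $\mathbb E\br{W_t,\phi}^2=2t\br{\phi,G\phi}$, where $\br{f,g}=\int_\Sigma fg$. Set
\[
\A=-G\Delta,\qquad \ssc[J]=-\frac1{2\pi}\iint_{\R^2}J(x)J(y)\log|x-y|\,dx\,dy .
\]
The operator $\A$ differs from $(-\Delta)^{1/2}$ by a smoothing operator, and $\ssc[K]=\frac1{2\pi}\log\frac1\eta+\ssc[\sK]$. For $\theta\in\R$ and smooth $\f$, let $h^{\theta,\f}$ be the limit as $\sigma\to0$ of the solutions of
\begin{equation}\label{eq:spde}
\partial_th=\Delta h+\tfrac12(h')^2-\ssc[\ssp_\sigma]+\theta\A h+\f+P_\sigma\dot W,\qquad h_0=Y_0 .
\end{equation}
This limit exists by Theorem \ref{thm:spde} below. The factor $\frac12$ here and the factor $2$ in the covariance of $W$ also arise in the proofs of \cite{DY}, though not in the equation displayed there.

\begin{theorem}\label{thm:main}
Suppose that $\eta\to0$ and $\lambda_\e:=\sqrt\e/\eta\to\lambda\in[0,\infty)$. Then for every $T<\infty$ and $\beta<1$,
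\[
Y^\e_t-\ssc[K]\,t\ \Longrightarrow\ h^{\theta,\f_\lambda}_t\quad\text{in }\C([0,T];\C^\beta(\Sigma)),\qquad \theta=\lambda\sK(0).
\]
Here $\f_\lambda$ is the smooth deterministic function defined in \eqref{eq:f}. It vanishes if $\lambda=0$ or if $\mathbb M$ is a disc.
\end{theorem}

On a disc, $\A=(-\Delta)^{1/2}$. If $\theta>0$, the limit is then the Michelson--Sivashinsky equation for unstable flame fronts \cite{Siv}, driven by $\dot W$.

\subsection{The limit equation and the threshold}
Let $\mathfrak g(x)=\lim_{y\to x}\big(G(x,y)+\frac1\pi\log|x-y|\big)$. This is a smooth function by Lemma \ref{lem:modes}.

\begin{theorem}\label{thm:spde}
The solutions of \eqref{eq:spde} exist for all time. As $\sigma\to0$, they converge in probability in $\C([0,T];\C^\beta)$ for every $T<\infty$ and $\beta<1$. Moreover $h^{0,0}=2\log Z$, where $Z$ is the unique continuous solution of the It\^o equation
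\begin{equation}\label{eq:she}
dZ=(\Delta Z+\tfrac14\mathfrak gZ)\,dt+\tfrac12Z\,dW,\qquad Z_0=e^{Y_0/2}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:sharp}
Suppose that $\sK(0)\ne0$, that $\eta\to0$, and that $\eta\ge\e^A$ for some $A<\infty$. Fix $T>0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\eta/\sqrt\e\to\infty$.
\item[(ii)] For some real-valued processes $c_\e(t)$, we have $Y^\e_t-c_\e(t)\Rightarrow2\log Z_t$ in $\C([0,T];\C^\beta)$ for every $\beta<1$.
\end{enumerate}
\end{theorem}

\subsection{Background and previous work}
The closest result is \cite{DY}, and we know of no later work on the joint limit. Shape theorems for related growth models with memory appear in \cite{DGHS,DY2}. Approximations of the usual KPZ equation with a smoothed nonlinearity were studied by Funaki and Quastel \cite{FQ} and by Hoshino \cite{Hos}. For the deterministic Michelson--Sivashinsky equation, see \cite{Siv,Ibd}.

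We borrow several techniques. Averaging through correctors and It\^o's formula is classical \cite{KLO}, and is also the basis of \cite{DY}. As in \cite{DY}, we use the decomposition of Da Prato and Debussche \cite{DPD}. The Gaussian coupling follows Yurinskii's method; see \cite{CMU} for its martingale version. The Cole--Hopf map was used for global bounds in \cite{GP}. The new ingredients are a local occupation estimate for the particle and the exact evaluation of a chain of three correctors, which produces $\theta\A h$ and $\f_\lambda$.

\subsection{What is not proved}
We do not treat boundaries of dimension two or more, nor the sharp Fourier cutoff used in \cite[Theorem 1.6]{DY}. We do not identify a limit when $\eta\ll\sqrt\e$. For $\eta\asymp\sqrt\e$, statement (ii) fails because the limit has a different law. For $\eta\le\e^{1/2+c}$, we show only that a H\"older norm diverges.

\subsection{Organization of the paper}
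Section \ref{s:not} fixes notation. Section \ref{s:out} states the main steps and deduces Theorem \ref{thm:main}. Sections \ref{s:apriori}--\ref{s:limit} prove these steps and Theorem \ref{thm:spde}. Section \ref{s:sharp} proves Theorem \ref{thm:sharp}. The appendix contains the estimates for the Dirichlet-to-Neumann map.

\section{Function spaces and other notation}\label{s:not}

\begin{enumerate}
\item Put $\delta=\sqrt\e$, $\br k=1+|k|$ and $\Pi f=f-\int f$. The horizon $T$ is fixed, and $\e$ is small. Constants in $\lesssim$ do not depend on $\e$ or $\eta$.

\item For noninteger $\alpha\in\R$, $\C^\alpha$ is the H\"older--Besov space on $\Sigma$. For integer $\alpha\ge0$ it is the classical space. We write $\C_T\C^\alpha$ and $L^4_T\C^\alpha$ for spaces of functions of $t\in[0,T]$. We use interpolation, Gronwall's lemma with integrable singular kernels, and the standard bounds \cite{BCD}
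\[
\|fg\|_{\C^{-\gamma}}\lesssim\|f\|_{\C^\alpha}\|g\|_{\C^{-\gamma}}\ \ (0<\gamma<\alpha),\qquad
\|P_tf\|_{\C^{\alpha'}}\lesssim t^{-(\alpha'-\alpha)/2}\|f\|_{\C^\alpha}\ \ (\alpha\le\alpha').
\]
By Lemma \ref{lem:modes}, $G$ gains one derivative in noninteger H\"older spaces and in Sobolev spaces.

\item On a component of length $L$, let $e_k=L^{-1/2}e^{ikx}$ for $k\in2\pi\mathbb Z/L$, extended by zero. An index $k$ specifies both a component and a frequency. Put $\hat f(k)=\br{f,\bar e_k}$ and $\hat K_k=\hat\sK(\eta k)$, where $\hat\sK(\xi)=\int e^{-i\xi x}\sK(x)dx$. An operator $B$ has matrix entries $B(k,n)=\br{Be_n,\bar e_k}$.

Let $|D|$ and $G^\flat$ be the multipliers $|k|$ and $|k|^{-1}\mathbf 1_{k\ne0}$. The kernel of $G^\flat$ is $-\frac1\pi\log|2\sin(\pi(x-y)/L)|$. Define the locally constant function
\[
Q[J]=(JG^\flat J)(x,x)=L^{-1}\sum_{k\ne0}\hat J(k)^2/|k| .
\]

\item For a random variable $\mathcal X$ and a deterministic $b$, write $\mathcal X\prec b$ if $\|\mathcal X\|_{L^p(\mathbb P)}\lesssim_{p,\gamma}\e^{-\gamma}b$ for all $p<\infty$ and $\gamma>0$, uniformly in any parameters. This relation is preserved by products, and by maxima over polynomially many indices.

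\item Let $\Gamma_m(f,g)=\LL_m(fg)-f\LL_mg-g\LL_mf$. If $f_t(z)$ is adapted, smooth in $z$ and Lipschitz in $t$, then It\^o's formula, applied to its Fourier series, gives
\begin{equation}\label{eq:ito}
f_t(q_t)-f_0(q_0)=\int_0^t(\partial_s+\e^{-1}\LL_{m_s})f_s(q_s)ds+M^f_t .
\end{equation}
The local martingale $M^f$ has predictable bracket $\e^{-1}\int_0^t\Gamma_{m_s}(f_s,f_s)(q_s)ds$, and its jumps are at most $2\|f_t\|_\infty$. We use Burkholder's inequality in the following form: for $p\ge2$, the $L^p$ norm of $\sup|M|$ is bounded by a constant times the sum of the $L^p$ norms of $\br M^{1/2}$ and of the largest jump.
\end{enumerate}

\section{Outline of the proof of Theorem \ref{thm:main}}\label{s:out}

Here is a heuristic for the new term; it is not used in the proof. The deposit lifts the interface under the particle at speed $\e^{-1/4}K(q,q)$. Measured in arc length along the graph, this carries the particle uphill at speed $K(q,q)Y'$. This drift changes the stationary density of the particle by about $\e K(q,q)\A Y$. The growth rate of $Y$ is $\e^{-1/2}$ times the density, which gives $\lambda_\e\sK(0)\A Y$.

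In Sections \ref{s:out}--\ref{s:avg} we assume only that $\eta\to0$ and $\lambda_\e\prec1$. Put $\ell=(1+\lambda_\e)\log(1/\e)$. Then $\ell\prec1$, $\log(1/\eta)\lesssim\ell$ and $\eta^{-1}\prec\delta^{-1}$.

\subsection{Step 1: a decomposition and a priori bounds}
Let $u=Y'$, so that $m=\delta u^2$. Let $\kappa>0$ be a small absolute constant, to be fixed in Lemma \ref{lem:approx}, and define
\[
\tau=T\wedge\inf\{t:\|u_t\|_{\C^\kappa}\ge\e^{-\kappa}\}.
\]
For $t\le\tau$ we have
\begin{equation}\label{eq:m}
\|m_t\|_{\C^\kappa}+|V_t-1|\lesssim\delta\e^{-2\kappa}.
\end{equation}
Define distributions $\zeta_t$ and $\sD_t$ by
\begin{align*}
\br{\zeta_t,\phi}&=-\delta^{-1}\LL_{m_t}G\phi(q_t),\\
\br{\sD_t,\phi}&=\delta^{-1}(V_t-1)\phi(q_t)+\delta^{-1}(\LL_{m_t}-\LL)G\phi(q_t).
\end{align*}
Since $-\LL G=\Pi$, we have $\br{\zeta_t+\sD_t,\phi}=\delta^{-1}(V_t\phi(q_t)-\int\phi)$. Hence $\partial_tY=\Delta Y+K\zeta+K\sD$. Write
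\[
Y_t=X_t+v_t+\ssc[K]t,\qquad X_t=\int_0^tP_{t-s}K\zeta_s\,ds .
\]
Then $\partial_tv=\Delta v+K(\sD-\ssc[K])$ and $v_0=Y_0$.

\begin{prop}\label{p:apriori}
We have
\[
\sup_{t\le\tau}\|X'_t\|_\infty\prec1,\qquad\sup_{t\le\tau}\|X''_t\|_\infty\prec\delta^{-1},\qquad\sup_{t\le\tau}\|v_t\|_{\C^2}\prec\e^{-2\kappa}.
\]
\end{prop}

\subsection{Step 2: averaging}
Because of these bounds, it suffices to identify each term weakly with some polynomial rate. From now on in Sections \ref{s:out}--\ref{s:avg}, let $\sigma=\e^{1/1000}$, and let the test function be $\phi=e_j$.

Write $O_*(b)$ for a quantity that is $\prec\e^{-C\kappa}\br j^Cb$. Here and in similar exponents, $C$ is an absolute constant that does not depend on $\kappa$. For processes $H$ and $\tilde H$, write
\[
H\approx\tilde H\quad\text{if}\quad\sup_{t\le\tau}\Big|\int_0^t(H_s-\tilde H_s)ds\Big|=O_*(\sigma^{1/3}).
\]

\begin{prop}\label{p:drift}
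Let $\theta_\e=\lambda_\e\sK(0)$. There are deterministic smooth functions $\f_\e$ such that
\[
\br{\sD,\phi}\approx\br{\tfrac12u^2+\theta_\e\A Y+\f_\e,\phi}.
\]
For every $N$ we have $\|\f_\e\|_{\C^N}\lesssim(1+\lambda_\e)^2$. If $\lambda_\e\to\lambda<\infty$, then $\f_\e\to\f_\lambda$ in $\C^N$.
\end{prop}

\begin{prop}\label{p:square}
We have $\br{(X')^2,\phi}\approx\br{(P_\sigma X')^2+Q[K]-Q[P_\sigma K],\phi}$.
\end{prop}

Let $\sX_t=\int_0^tP_{t-s}dW_s$ and $\sX^\e=P_\sigma K\sX$.

\begin{prop}\label{p:couple}
The models can be coupled to a single copy of $W$ so that the event
\[
\Omega_\e=\Big\{\sup_{t\le\tau}\|P_\sigma X_t-\sX^\e_t\|_{\C^1}\le\sigma\Big\}
\]
has probability tending to $1$.
\end{prop}

\subsection{Step 3: the limit equation}

\begin{lemma}\label{lem:gauss}
For every $\beta<1$, the norm $\|\sX\|_{\C_T\C^\beta}$ has all moments. Let $J$ be one of $P_\sigma$, $K$ and $P_\sigma K$, and let its parameters tend to zero in any way. Then $J\sX\to\sX$ in $\C_T\C^\beta$, and $Q[J]-2\ssc[J]$ converges. Also $(J\sX')^2-2\ssc[J]$ converges in probability in $L^4_T\C^{-\gamma}$ for every $\gamma>0$, to a limit $\Xi$. The limits do not depend on the choice of $J$.
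\end{lemma}

Consider data $(\ssb,\sF,\theta)$ in the closure of the smooth data in $\C_T\C^{-1/16}\times L^4_T\C^{-1/16}\times\R$. Put
\[
\N(v)=\tfrac12(v')^2+\ssb v'+\theta\A v+\sF .
\]

\begin{prop}\label{p:pde}
The equation $v_t=P_tY_0+\int_0^tP_{t-s}\N(v)_sds$ has a unique solution $v^*\in\C_T\C^{9/8}$.

Suppose that $\N_\e$ has data converging to those of $\N$. Suppose that continuous functions $v^\e:[0,\tau_\e]\to\C^{9/8}$, with $\tau_\e\le T$, satisfy
\begin{equation}\label{eq:approx}
v^\e_t=P_tY_0+\int_0^tP_{t-s}K\N_\e(v^\e)_s\,ds+\mathscr E_t,\qquad\sup_{t\le\tau_\e}\|\mathscr E_t\|_{\C^{9/8}}\to0 .
\end{equation}
Then $\sup_{t\le\tau_\e}\|v^\e_t-v^*_t\|_{\C^{9/8}}\to0$. The same holds with the identity in place of $K$.
\end{prop}

We show in Section \ref{s:limit} that
\begin{equation}\label{eq:h}
h^{\theta,\f}=\sX+v^*,\quad\text{for the data}\quad \ssb=\sX',\quad\sF=\tfrac12\Xi+\theta\A\sX+\f .
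\end{equation}

\subsection{Proof of Theorem \ref{thm:main}, assuming the steps above}
Let $\N_\e$ have the data $\theta_\e$, $\ssb_\e=(\sX^\e)'$ and
\[
\sF_\e=\tfrac12\big(\ssb_\e^2-Q[P_\sigma K]+Q[K]\big)-\ssc[K]+\theta_\e\A\sX^\e+\f_\e .
\]

\begin{lemma}\label{lem:approx}
If $\kappa$ is small enough, then $v$ satisfies \eqref{eq:approx} on $[0,\tau]$, with convergence in probability.
\end{lemma}

\begin{proof}
We work on $\Omega_\e$. Proposition \ref{p:apriori} gives
\[
\|X'-\ssb_\e\|_{\C^{-2/3}}\lesssim\sigma^{1/3}\|X'\|_\infty+\sigma\prec\sigma^{1/3},\qquad\|v'\|_{\C^1}\prec\e^{-2\kappa},
\]
uniformly on $[0,\tau]$. Expand $u^2=(X'+v')^2$ in Proposition \ref{p:drift} and apply Proposition \ref{p:square}. The bounds above allow us to replace $X'$ by $\ssb_\e$ in the cross term and in $\A X=-G\partial_xX'$. The definition of $\Omega_\e$ allows us to replace $P_\sigma X'$ by $\ssb_\e$. This yields
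\[
\br{\sD-\ssc[K],e_j}\approx\br{\N_\e(v),e_j}.
\]
Now define $\mathscr E$ by the equation in \eqref{eq:approx}. Integration by parts in time in Duhamel's formula gives $\sup_{t\le\tau}|\hat{\mathscr E}_t(j)|=O_*(\sigma^{1/3})$.

On the other hand, Lemma \ref{lem:gauss} gives $\sup_t\|\sX^\e_t\|_{\C^{1+\kappa}}\prec\sigma^{-\kappa}$. Hence $\sup_{t\le\tau}\|\N_\e(v)_t\|_\infty\prec\e^{-C\kappa}$. Together with the $\C^2$ bound on $v$, this gives $\sup_{t\le\tau}\|\mathscr E_t\|_{\C^{3/2}}\prec\e^{-C\kappa}$. Splitting smoothly at frequency $N_0$, we get
\[
\sup_{t\le\tau}\|\mathscr E_t\|_{\C^{9/8}}\prec\e^{-C\kappa}\big(N_0^C\sigma^{1/3}+N_0^{-3/8}\big).
\]
Take $N_0=\sigma^{-1/(6C)}$, and then take $\kappa$ small.
\end{proof}

Now suppose $\lambda_\e\to\lambda<\infty$. By Lemma \ref{lem:gauss} and Proposition \ref{p:drift}, the data of $\N_\e$ converge in probability to those in \eqref{eq:h}, with $\theta=\lambda\sK(0)$ and $\f=\f_\lambda$. Apply Proposition \ref{p:pde} along almost surely convergent subsequences. It gives $\sup_{t\le\tau}\|v_t-v^*_t\|_{\C^{9/8}}\to0$ in probability.

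By interpolation, $\sup_{t\le\tau}\|X'_t\|_{\C^\kappa}\prec\e^{-\kappa/2}$. Thus, with probability tending to $1$, we have $\|u_\tau\|_{\C^\kappa}<\e^{-\kappa}$, and so $\tau=T$. Finally,
\[
Y-\ssc[K]t-h^{\theta,\f_\lambda}=(X-P_\sigma X)+(P_\sigma X-\sX^\e)+(\sX^\e-\sX)+(v-v^*).
\]
The first term is $\prec\sigma^{(1-\beta)/2}$ in $\C^\beta$. The other three tend to zero in probability, uniformly in time. The stated properties of $\f_\lambda$ are checked after \eqref{eq:f}. \qed

\section{Proof of Proposition \ref{p:apriori}}\label{s:apriori}

We use the weight $\varpi_x(z)=\eta+|z-x|$, where $|z-x|$ is Euclidean distance, and the norm
\[
[f]_x=\max_{0\le\nu\le2}\ \sup_z\varpi_x(z)^\nu|f^{(\nu)}(z)| .
\]
Note that $[fg]_x\lesssim[f]_x[g]_x$. By \eqref{eq:m} and Lemma \ref{lem:schauder}(b), for $t\le\tau$,
\begin{equation}\label{eq:local}
|(\LL_{m_t}-\LL)f|\lesssim\ell\,\delta\e^{-2\kappa}\frac{[f]_x}{\varpi_x},\qquad|\Gamma_{m_t}(f,f)|\lesssim\ell\,\frac{[f]_x^2}{\varpi_x}.
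\end{equation}
The next lemma says that, on time scales above $\e$, the particle does not linger near any point.

\begin{lemma}\label{lem:occ}
Uniformly in $x\in\Sigma$ and $0\le t_1\le t_2\le T$,
\[
\mathcal O:=\int_{t_1\wedge\tau}^{t_2\wedge\tau}\frac{ds}{\varpi_x(q_s)}\prec t_2-t_1+\e .
\]
\end{lemma}

\begin{proof}
Let $g=1+\sum_rP_{r^2}(x,\cdot)$, where $r$ runs over the dyadic numbers in $[\eta,1]$. Then $g\gtrsim1/\varpi_x$ and $\int g\lesssim\ell$. By Lemma \ref{lem:kernel}, $f=Gg$ satisfies $[f]_x\lesssim\ell^2$. Write
\[
g=\textstyle\int g+(\LL_{m_s}-\LL)f-\LL_{m_s}f .
\]
Evaluate at $q_s$, integrate in time, and use \eqref{eq:ito} and \eqref{eq:local}. This gives
\[
\mathcal O\lesssim\ell(t_2-t_1)+\ell^3\delta\e^{-2\kappa}\mathcal O+\e\ell^2+\e\,|M^f_{t_2\wedge\tau}-M^f_{t_1\wedge\tau}| .
\]
Since $\mathcal O\le T/\eta$ is finite, the second term can be absorbed on the left. The last term has bracket $\lesssim\e\ell^5\mathcal O$ and jumps $\lesssim\e\ell^2$. Burkholder's inequality gives
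\[
\|\mathcal O\|_p\lesssim\ell(t_2-t_1)+\e\ell^2+(\e\ell^5\|\mathcal O\|_p)^{1/2},
\]
and the claim follows.
\end{proof}

Put $r_s=\sqrt s+\eta$. Decompose dyadically in $r_{t-s}$ and use $\e\prec\eta^2$. For $b\ge2$ we obtain
\begin{equation}\label{eq:occ}
\int_0^{t\wedge\tau}\frac{r_{t-s}^{-b}}{\varpi_x(q_s)}\,ds\prec\eta^{2-b}.
\end{equation}

For the rest of this section, switch off the sources $\zeta$ and $\sD$ after time $\tau$. This does not change $X$ or $v$ on $[0,\tau]$. Let $p^{x,\nu}_s(z)=\partial_x^\nu(P_sK)(x,z)$. By Lemma \ref{lem:kernel}, $[Gp^{x,\nu}_s]_x\lesssim\ell r_s^{-\nu}$.

Fix $t$, $x$ and $\nu\in\{1,2\}$, and apply \eqref{eq:ito} to $f_s=Gp^{x,\nu}_{t-s}$:
\[
\partial_x^\nu X_t(x)=\delta M^f_{t\wedge\tau}-\delta\,f_s(q_s)\Big|_{s=0}^{s=t\wedge\tau}-\delta\int_0^{t\wedge\tau}Gp^{x,\nu+2}_{t-s}(q_s)\,ds .
\]
The last two terms, and the jumps of $\delta M^f$, are $\lesssim\delta\ell\eta^{-\nu}\prec\eta^{1-\nu}$. By \eqref{eq:local} and \eqref{eq:occ} with $b=2\nu$, the bracket of $\delta M^f$ is $\prec\eta^{2-2\nu}$. Hence $\partial_x^\nu X_t(x)\prec\eta^{1-\nu}$.

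Next, for $\nu\le2$, \eqref{eq:m}, \eqref{eq:local} and Lemma \ref{lem:kernel} give
\[
|\br{\sD_s,p^{x,\nu}_{t-s}}|\lesssim\ell^2\e^{-2\kappa}\,r_{t-s}^{-2}/\varpi_x(q_s).
\]
Duhamel's formula, \eqref{eq:occ} and $\ssc[K]\prec1$ now give $\partial_x^\nu v_t(x)\prec\e^{-2\kappa}$.

Finally, Lemma \ref{lem:schauder}(a) gives $|\br{\zeta_s,g}|+|\br{\sD_s,g}|\lesssim\delta^{-1}\|g\|_{\C^\kappa}$. So the fields just estimated are Lipschitz in $(t,x)$, with deterministic constant $\e^{-C}$. Taking a maximum over a grid of polynomial size gives the uniform bounds. \qed

\section{Proofs of Propositions \ref{p:drift}, \ref{p:square} and \ref{p:couple}}\label{s:avg}

\begin{lemma}\label{lem:avg}
Let $f$ be as in \eqref{eq:ito}, with $\sup_{t\le\tau}\|f_t\|_{\C^{1+\kappa/2}}\prec b$. Then
\[
\sup_{t\le\tau}|M^f_t|\prec\frac b\delta,\qquad\sup_{t\le\tau}\Big|\int_0^t(\partial_s+\e^{-1}\LL)f_s(q_s)ds\Big|\prec\frac{\e^{-2\kappa}b}\delta .
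\]
In particular, for a deterministic smooth function $g$,
\begin{equation}\label{eq:avg}
\sup_{t\le\tau}\Big|\int_0^t\Pi g(q_s)ds\Big|\prec\delta\e^{-2\kappa}\|g\|_{\C^\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:schauder}(a), the bracket of $M^f$ is $\prec b^2/\e$, and $\|(\LL_{m_s}-\LL)f_s\|_\infty\prec\delta\e^{-2\kappa}b$. Apply Burkholder's inequality and \eqref{eq:ito}. For \eqref{eq:avg}, take $f=\e Gg$.
\end{proof}

\subsection{The drift: proof of Proposition \ref{p:drift}}
Let $\psi=G\phi$. Let $\dot\LL[m]$ be the derivative of $\LL_m$ at $m=0$, from Lemma \ref{lem:schauder}, and put
\begin{equation}\label{eq:B}
Bm=B_\phi m=\tfrac12\phi\textstyle\int m+\dot\LL[m]\psi .
\end{equation}
Then $\|Bm\|_{\C^\kappa}\lesssim\br j\|m\|_{\C^\kappa}$. Expanding $V_t$ and $\LL_{m_t}$ to first order in $m_t=\delta u_t^2$ gives
\[
\br{\sD_t,\phi}=B[u_t^2](q_t)+O_*(\delta).
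\]

\subsubsection{Three correctors}
Put $\sk_z(x)=\partial_xK(x,z)$, so that $\partial_tu=\Delta u+\delta^{-1}V_t\sk_{q_t}$. Let $\T_s=e^{s\LL/\e}\Pi$. For a functional $F(z,u)$ that is polynomial in $u$, define
\begin{gather*}
\chi(z,u)=\int_0^\infty\T_s[F(\cdot,P_su)](z)\,ds,\\
F^\sharp(z,u)=\delta^{-1}D_u\chi(z,u)[\sk_z],\qquad\bar F(u)=\int F(z,u)dz .
\end{gather*}
Here $D_u\chi[\sk_z]$ is the derivative in the direction $\sk_z$. The heat flow of $u$ and the operator $\e^{-1}\LL$ together differentiate the integrand of $\chi$ in $s$. Therefore
\[
(\partial_t+\e^{-1}\LL)\chi(\cdot,u_t)(q_t)=-F(q_t,u_t)+\bar F(u_t)+V_tF^\sharp(q_t,u_t).
\]
Suppose that
\begin{equation}\label{eq:hyp}
\sup_{t\le\tau}\sup_{s\ge0}\|F(\cdot,P_su_t)\|_{\C^\kappa}+\sup_{t\le\tau}\|F^\sharp(\cdot,u_t)\|_\infty=O_*(1).
\end{equation}
Then $\|\chi(\cdot,u_t)\|_{\C^{1+\kappa/2}}=O_*(\e)$ by \eqref{eq:semi}. Lemma \ref{lem:avg} and \eqref{eq:m} give
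\[
F(q,u)\approx\bar F(u)+F^\sharp(q,u).
\]
We apply this to $F_2(z,u)=B[u^2](z)$, to $F_1=F_2^\sharp$ and to $F_0=F_1^\sharp$. Explicitly,
\[
F_1(z,U)=\frac2\delta\int_0^\infty\T_sB[P_sU\cdot P_s\sk_z](z)\,ds,\qquad
F_0(z)=\frac1\delta\int_0^\infty\T_s[F_1(\cdot,P_s\sk_z)](z)\,ds .
\]
Since $F_0^\sharp=0$, once \eqref{eq:hyp} is checked we obtain
\begin{equation}\label{eq:chain}
\br{\sD,\phi}\approx\bar F_2(u)+\bar F_1(u)+\bar F_0 .
\end{equation}

\subsubsection{Verification of \eqref{eq:hyp}}
Summing \eqref{eq:B1} over $n$ gives $\sup_k|\widehat{Bg}(k)|\lesssim\|g\|_{L^1}$. So by \eqref{eq:semi},
\[
\|\T_sBg\|_\infty\lesssim(\e/s)\,e^{-cs/\e}\|g\|_{L^1}.
\]
We use this for $s\ge\e^{10}$. For smaller $s$ we use $\|\T_sBg\|_\infty\lesssim\br j\|g\|_{\C^\kappa}$. The integral of $|P_s\sk_z(x)|$ in either $x$ or $z$ is $\lesssim\eta^{-1}$, and $\|P_s\sk_z\|_{\C^\kappa}\lesssim\e^{-2}$. Hence
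\[
\|F_1(\cdot,U)\|_{L^p}\lesssim\ell\|U\|_{L^p}+\e^7\br j\|U\|_{\C^\kappa},\qquad p=1,\infty .
\]
Split the integral for $F_0$ in the same way, using $p=1$ for $s\ge\e^{10}$ and $p=\infty$ otherwise. This gives $\|F_0\|_\infty\lesssim\ell^2\br j$.

We also have crude bounds. By \eqref{eq:semi}, $\int_0^\infty\|\T_s\|_{L^\infty\to\C^{1/2}}ds\lesssim\e$. The map $z\mapsto\sk_z$ is $\e^{-C}$-Lipschitz into $\C^\kappa$. Thus
\[
\|F_1(\cdot,U)\|_{\C^{1/2}}\lesssim\e^{-C}\br j\|U\|_{\C^\kappa},\qquad\|F_0\|_{\C^{1/2}}\lesssim\e^{-C}\br j .
\]
Interpolation between $L^\infty$ and $\C^{1/2}$ proves \eqref{eq:hyp} for all three functionals.

\subsubsection{The three means}
By \eqref{eq:B0}, $\bar F_2(u)=\frac12\br{u^2,\phi}$.

Let $R_\mu=(\mu-\LL)^{-1}\Pi$, with $R_0=G$. Below, $k$ and $l$ lie on a common component of length $L$, and $\mu=\e(k^2+l^2)$. Since $\sk_z=\sum_lil\hat K_l\bar e_l(z)e_l$, we have
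\begin{equation}\label{eq:F1}
F_1(z,e_k)=2\delta L^{-1/2}\sum_lil\hat K_l\,\bar e_l(z)\,(R_\mu Be_{k+l})(z).
\end{equation}
Integrate in $z$ and apply \eqref{eq:M2}:
\[
\bar F_1(e_k)=\br{\psi',e_k}\,\frac\delta L\sum_{l\ne0}\hat K_l\frac{|l|}{\mu+|l|}+O\big(\delta\ell\br j^C\br k^{-3}\big).
\]
Replacing $|l|/(\mu+|l|)$ by $1$ changes the sum by at most $\sum_{l\neq0}|\hat K_l|\mu/|l|\lesssim\ell^2\br k^2$. Poisson summation gives $L^{-1}\sum_l\hat K_l=\eta^{-1}\sK(0)+O(1)$. Also $|\br{\psi',e_k}|\lesssim\br j^C\br k^{-5}$. Summing against $\hat u(k)$, we find
\[
\bar F_1(u)=\theta_\e\br{\psi',u}+O_*(\delta)=\theta_\e\br{\A Y,\phi}+O_*(\delta).
\]

Define $\f_\e$ by $\br{\f_\e,\phi}=\bar F_0$. From the formula for $F_0$ and \eqref{eq:F1},
\[
\bar F_0=-2\e\sum_{k,l}L^{-1/2}kl\hat K_k\hat K_l\,\br{R_\mu Be_{k+l},\ \bar e_l\,R_{\e k^2}\bar e_k}.
\]
Expand $R_{\e k^2}\bar e_k$ by \eqref{eq:res}. The remainder in that expansion is $\sum_nc_n\bar e_n$ with $|c_n|\lesssim\br k^{-N}\br n^{-N}$ for all $N$. By \eqref{eq:M1}, it contributes $O(\e\eta^{-1}\br j^{-N})$ for all $N$. With $n=k+l$, the main term is
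\[
-2\e\sum_n\frac1L\sum_{k\ne0}\frac{k(n-k)\hat K_k\hat K_{n-k}}{|k|+\e k^2}\,(R_\mu B)(n,n).
\]
By \eqref{eq:M3}, its $n$-th summand is at most a constant times
\[
\e\,\sup_l|l\hat K_l|\,\sum_k|\hat K_k|\cdot\br n^{-3/2}\br j^{-N}\lesssim\lambda_\e^2\br n^{-3/2}\br j^{-N}.
\]
This proves the bound on $\f_\e$. If $\lambda_\e\to\lambda$, then for fixed $n$ the sum over $k$ is a Riemann sum in $\xi=\eta k$. By dominated convergence, $\f_\e\to\f_\lambda$ in every $\C^N$, where
\begin{equation}\label{eq:f}
\br{\f_\lambda,\phi}=\frac{\lambda^2}\pi\int_\R|\xi|\,\hat\sK(\xi)^2\sum_n\big(R_{2\lambda^2\xi^2}B_\phi\big)(n,n)\,d\xi .
\end{equation}
With \eqref{eq:chain}, this proves the proposition. \qed

Clearly $\f_0=0$. For $\phi=1$, the function $B_\phi m$ is constant and is killed by $R_\mu$, so $\int\f_\lambda=0$. On a disc, $\f_\lambda$ is invariant under rotations, and therefore vanishes.

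\subsection{The square: proof of Proposition \ref{p:square}}
Define
\[
\chi_t=\int_0^\sigma\br{(P_sX_t')^2,\phi}\,ds,\qquad\mathscr QX=-2\int_0^\sigma KP_s(\phi\,P_sX')'\,ds .
\]
Since $\partial_tX=\Delta X+K\zeta$, we have
\[
\partial_t\chi_t=\br{(P_\sigma X_t')^2-(X_t')^2,\phi}+\br{\zeta_t,\mathscr QX_t}.
\]
By Proposition \ref{p:apriori}, $\sup_{t\le\tau}|\chi_t|\prec\sigma$. So it remains to average the last term.

Put $f_t=G\mathscr QX_t$. Then
\[
\|f_t\|_{\C^{1+\kappa}}\lesssim\|X_t'\|_\infty\int_0^\sigma s^{-(1+\kappa)/2}ds\prec\sigma^{1/3},
\]
uniformly on $[0,\tau]$. By \eqref{eq:ito} and the martingale bound in Lemma \ref{lem:avg},
\[
\br{\zeta_t,\mathscr QX_t}=-\delta^{-1}\LL_{m_t}f_t(q_t)\approx\delta\,(\partial_tf_t)(q_t).
\]
Now $\partial_tf=G\mathscr Q\Delta X+G\mathscr QK\zeta$. Since $G\partial_x$ is bounded on $\C^\kappa$,
\[
\|G\mathscr Q\Delta X\|_\infty\lesssim\br j\,\|X'\|_{\C^{2\kappa}}\int_0^\sigma s^{-1+\kappa/2}ds=O_*(1).
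\]
For the other term, $G\mathscr QK\zeta(z)=\br{\zeta,g(z,\cdot)}$, where
\[
g(z,y)=2\int_0^\sigma\!\!\int_\Sigma\phi(x)\,Gp^{x,1}_s(z)\,p^{x,1}_s(y)\,dx\,ds .
\]
Lemma \ref{lem:kernel} gives $|g|\lesssim\ell^2$ and $|\nabla g|\lesssim\ell^2/\eta$. So $\|g\|_{\C^\kappa(\Sigma^2)}=O_*(1)$. Also $\int g(z,y)dy=0$. The definition of $\zeta$, Lemma \ref{lem:schauder}(a) and \eqref{eq:m} now give
\[
\delta\br{\zeta_t,g(q_t,\cdot)}=g(q_t,q_t)+O_*(\delta).
\]
By \eqref{eq:avg},
\[
g(q,q)\approx\int g(z,z)dz=\int\phi(x)\int_0^\sigma2\br{p^{x,1}_s,Gp^{x,1}_s}\,ds\,dx .
\]
Replacing $G$ by $G^\flat$ costs $O(\sigma)$, because their difference is smoothing. With $G^\flat$, the inner integral is
\[
L^{-1}\sum_{k\ne0}\hat K_k^2(1-e^{-2\sigma k^2})/|k|=Q[K]-Q[P_\sigma K].\qquad\qed
\]

\subsection{The noise: proof of Proposition \ref{p:couple}}
Let $(\varphi_a)$ be a real orthonormal basis of sines, cosines and local constants with frequencies at most $1/\sigma$. Put $\Theta_{ab}=2\br{\varphi_a,G\varphi_b}$. Let $N^a=\delta M^{G\varphi_a}$ up to time $\tau$. After $\tau$, continue $(N^a)$ with the increments of an independent Brownian motion of covariance $\Theta$.

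We have $\int\Gamma_0(G\varphi_a,G\varphi_b)=\Theta_{ab}$. So Lemma \ref{lem:schauder}(a) and \eqref{eq:avg} give, for small $\kappa$,
\[
\sup_{t\le T}|\br{N^a,N^b}_t-t\Theta_{ab}|\prec\delta\e^{-3\kappa}\le\e^{2/5}.
\]
The jumps are $O(\delta)$. Hence the oscillation of $N^a$ on an interval of length $t\gtrsim\e^{1/4}$ is $\prec\sqrt t$.

Let $\mathbf N\in\R^{n_*}$ list the values of all $N^a$ on a time grid of mesh comparable to $\sigma^{10}$. Then $n_*\lesssim\sigma^{-11}$. Let $\mathbf W$ list the corresponding values of $\br{W,\varphi_a}$, for $W$ independent of the model.

Suppose that $F:\R^{n_*}\to[0,1]$ has partial derivatives of order at most three bounded by $C\sigma^{-15}$. Refine the grid to mesh comparable to $\e^{1/4}$. Replace the increments of $N$ on the fine grid by those of $W$, one at a time, starting from the last. Expand $F$ to second order at each step. The first-order terms have mean zero. The conditional covariances differ by $\prec\e^{2/5}$ in each entry, and the cubic terms are $\prec\e^{3/8}$. There are $O(\e^{-1/4})$ steps, so
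\[
|\mathbb EF(\mathbf N)-\mathbb EF(\mathbf W)|\prec n_*^3\sigma^{-15}\e^{1/8}\lesssim\e^{1/20}.
\]
For a closed set $E$, let $E^r$ be its $r$-neighbourhood in the maximum norm. Take $F$ to be $\mathbf 1_{E^{\sigma^5}}$ convolved with a product mollifier of radius $\sigma^5$. Uniformly in $E$, we get
\[
\mathbb P(\mathbf N\in E)\le\mathbb P(\mathbf W\in E^{2\sigma^5})+o(1).
\]
By the Strassen--Dudley theorem \cite[Theorem 11.6.2]{Dud}, such an inequality yields a coupling with $\mathbb P(|\mathbf N-\mathbf W|_\infty>3\sigma^5)=o(1)$. Regular conditional laws extend it to the full processes, with the same $W$ for all $\e$. By the oscillation bound, with probability tending to $1$,
\[
\max_a\sup_{t\le T}|N^a_t-\br{W_t,\varphi_a}|\le\sigma^4 .
\]

By \eqref{eq:ito}, $\int_0^t\br{\zeta_s,\varphi_a}ds=N^a_t+O(\delta)$ for $t\le\tau$. Integrating by parts in time, we see that the Fourier coefficients of $X-K\sX$ with $|k|\le1/\sigma$ are $O(\sigma^4)$ on this event. They contribute $O(\sigma^2)$ to the $\C^1$ norm. The higher frequencies of $P_\sigma X$ and $\sX^\e$ carry the factor $e^{-\sigma k^2}$, so their contribution is $\prec\e$. \qed

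\section{The limit equation and the proof of Theorem \ref{thm:spde}}\label{s:limit}

\subsection{Proof of Lemma \ref{lem:gauss}}
Recall that $G-G^\flat$ is smoothing. The Littlewood--Paley block of $\sX_t$ at frequency $2^n$ therefore has pointwise variance $\lesssim2^{-2n}$. Its time increments have variance $\lesssim\min(|t-s|,2^{-2n})$. Kolmogorov's criterion and Besov embedding give the moment bound, and hence $J\sX\to\sX$. The formula for the kernel of $G^\flat$ gives $Q[J]-2\ssc[J]\to-\frac1\pi\log(2\pi/L)$.

For two of the mollifiers $J$ and $\tilde J$,
\[
\mathbb E[J\sX_t'(x)\,\tilde J\sX_t'(y)]=\big(J\tilde J(1-P_{2t})G^\flat\big)(x,y)+\text{a uniformly convergent bounded term}.
\]
This is $O(\log(2+|x-y|^{-1}))$, and it converges for $x\ne y$. By Wick's formula, the $n$-th block of $(J\sX'_t)^2-\mathbb E(J\sX'_t)^2$ has pointwise variance $\lesssim(1+n)^2$. By dominated convergence, each block is Cauchy in $L^2(\mathbb P)$. Hypercontractivity and Besov embedding give convergence in $L^4(\mathbb P;L^4_T\C^{-\gamma})$, as in \cite{DPD}.

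Finally, $\mathbb E(J\sX'_t)^2-Q[J]$ is bounded by $C\log(2+1/t)$, and converges uniformly in $x$ for each $t>0$. \qed

\subsection{Proof of Proposition \ref{p:pde}}
The map $v\mapsto\N(v)-\sF$ is locally Lipschitz from $\C^{9/8}$ to $\C^{-1/16}$. The heat semigroup maps $\C^{-1/16}$ back to $\C^{9/8}$ with norm $\lesssim t^{-19/32}$, and this function lies in $L^{4/3}_T$. So there is a unique local solution, and it persists while its $\C^{9/8}$ norm is bounded.

We prove stability on any compact interval on which $v^*$ exists. Note that $K$ is uniformly bounded on $\C^{-1/16}$, and $\|(K-1)g\|_{\C^{-1/8}}\lesssim\eta^{1/16}\|g\|_{\C^{-1/16}}$. Until $\|v^\e-v^*\|_{\C^{9/8}}$ reaches $1$, we therefore have
\[
\|v^\e_t-v^*_t\|_{\C^{9/8}}\le o(1)+C\int_0^t(t-s)^{-19/32}\|v^\e_s-v^*_s\|_{\C^{9/8}}\,ds .
\]
Gronwall's lemma gives the claim.

By approximation, global existence now follows from an a priori bound for smooth data that depends only on their norms. We prove such a bound.

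\emph{The linear flow.} Let $S_{t,s}$ be the propagator of $\Delta+\ssb\partial_x$. It preserves positivity and constants. Duhamel's formula and Gronwall's lemma give
\begin{gather*}
\|S_{t,s}g\|_{\C^{9/8}}\lesssim(t-s)^{-(9/8-\alpha)/2}\|g\|_{\C^\alpha}\qquad(-\tfrac12\le\alpha\le\tfrac98),\\
\|S_{t,s}g\|_\infty\lesssim(t-s)^{-1/4}\|g\|_{L^2}.
\end{gather*}
The second bound follows by inserting the first, with $L^2\subset\C^{-1/2}$, into Duhamel's formula.

The function $\varrho_s=S_{t,s}^*1$ solves $-\partial_s\varrho=\Delta\varrho-(\ssb\varrho)'$ with $\varrho_t=1$. We have $\|(\ssb\varrho)'\|_{\C^{-17/16}}\lesssim\|\varrho\|_{\C^{1/2}}$. Duhamel's formula in $\C^{1/2}$ then shows that $\frac12\le\varrho_s\le\frac32$ for $t-s\le T_1$, where $T_1>0$ depends only on the norm of $\ssb$.

\emph{The nonlinear bound.} The function $w_t=\int_0^tS_{t,s}\sF_sds$ is bounded in $\C^{9/8}$. The difference $y=v-w$ solves
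\[
\partial_ty=\Delta y+\ssb y'+\tfrac12(y')^2+\mathscr V,\qquad\mathscr V=w'y'+\tfrac12(w')^2+\theta\A(y+w).
\]
Here $\|\mathscr V\|_{L^2}\lesssim1+\|y'\|_{L^2}$. Let $t_0\le t\le t_0+T_1$, and allow constants to depend on $\|y_{t_0}\|_{\C^{9/8}}$. Put $E_t=\int_{t_0}^t\|y'_s\|^2_{L^2}ds$.

The function $z=e^{y/2}$ solves $\partial_tz=\Delta z+\ssb z'+\frac12\mathscr Vz$. Hence
\[
\|z_t\|_\infty\lesssim1+\int_{t_0}^t(t-s)^{-1/4}\|\mathscr V_s\|_{L^2}\|z_s\|_\infty\,ds .
\]
Apply H\"older's inequality with exponents $3$ and $3/2$, and then Gronwall's lemma to $\|z\|_\infty^{3/2}$. This gives
\[
\max y_t\le C\Big(1+\int_{t_0}^t\|\mathscr V_s\|_{L^2}^{3/2}ds\Big)\le C(1+E_t^{3/4}).
\]
On the other hand,
\[
y_t=S_{t,t_0}y_{t_0}+\int_{t_0}^tS_{t,s}\big(\tfrac12(y_s')^2+\mathscr V_s\big)ds .
\]
Integrating over $\Sigma$ and using the bounds on $\varrho$, we get $\int y_t\ge\frac14E_t-C(1+E_t^{1/2})$. The two inequalities together give $E_t\lesssim1$ and $\max y_t\le C$.

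Dropping the square in the last display gives $\min y_t\ge-C$. So $z$ is bounded above and away from zero, and $\|\mathscr Vz\|_{L^2}\lesssim1+\|z\|_{\C^{9/8}}$. Duhamel's formula for $z$ and Gronwall's lemma now bound $\|z_t\|_{\C^{9/8}}$, and hence $\|y_t\|_{\C^{9/8}}$. Finitely many intervals of length $T_1$ cover $[0,T]$. \qed

\subsection{Proof of Theorem \ref{thm:spde}}
The solution $h^\sigma$ of \eqref{eq:spde} is $P_\sigma\sX+v^\sigma$, where $v^\sigma$ has the data
\[
\ssb=P_\sigma\sX',\qquad\sF=\tfrac12\ssb^2-\ssc[\ssp_\sigma]+\theta\A P_\sigma\sX+\f .
\]
Lemma \ref{lem:gauss} and Proposition \ref{p:pde} give global existence, convergence, and the formula \eqref{eq:h}.

Now let $\theta=0$ and $\f=0$. By It\^o's formula, $Z^\sigma=e^{h^\sigma/2}$ solves
\[
dZ^\sigma=\Delta Z^\sigma dt+\tfrac14\big((P_\sigma GP_\sigma)(x,x)-2\ssc[\ssp_\sigma]\big)Z^\sigma dt+\tfrac12Z^\sigma P_\sigma dW .
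\]
The expression in parentheses converges uniformly to $\mathfrak g$. Also $Z^\sigma\to e^{h^{0,0}/2}$ uniformly, in probability. Since $G$ is bounded on $L^2$, the stochastic integrals converge when tested against smooth functions. So $e^{h^{0,0}/2}$ solves \eqref{eq:she} in the weak sense, and hence in the mild sense.

For uniqueness, stop two continuous solutions when either becomes large. The supremum over $x$ of the second moment of their difference satisfies a homogeneous Gronwall inequality with kernel $(t-s)^{-1/2}$. It is therefore zero. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{s:sharp}

Theorems \ref{thm:main} and \ref{thm:spde} show that (i) implies (ii). Suppose that (ii) holds and (i) fails. After passing to a subsequence, we are in one of the three cases below.

Fix a smooth real function $\varphi$ with $\phi:=\varphi'\ne0$, and put $\phi_1=-\Delta G\phi$. Then $\phi_1\ne0$. Indeed, if $G\phi$ were locally constant, we would have $\br{\phi,G\phi}=0$. For any $h=h^{\theta,\f}$, the process $\br{\A h_t,\phi}=\br{h_t,\phi_1}$ is a functional of the slope $h'$. Its quadratic variation is $2t\br{\phi_1,G\phi_1}>0$. Hence
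\begin{equation}\label{eq:nonconst}
t\mapsto\br{\A h_t,\phi}\ \text{ is almost surely not constant on }[0,T].
\end{equation}

\subsection{Case 1: $\lambda_\e\to\lambda\in(0,\infty)$}
Here $\theta=\lambda\sK(0)\ne0$. By Theorem \ref{thm:main} and (ii), the slopes of $h^{\theta,\f_\lambda}$ and $h^{0,0}$ have the same law. Consider
\[
\mathscr M_t=\br{h_t-h_0,\phi}-\int_0^t\br{h_s,\Delta\phi}ds-\frac12\lim_{\sigma\to0}\int_0^t\br{(P_\sigma h_s')^2,\phi}ds .
\]
By Lemma \ref{lem:gauss}, \eqref{eq:h} and $\int\phi=0$, the limit exists in probability for $h=h^{\theta,\f}$, and
\[
\mathscr M_t=\br{W_t,\phi}+\int_0^t\br{\theta\A h_s+\f,\phi}ds .
\]
The process $\mathscr M$ is an adapted functional of the slope. For $h^{0,0}$ it is a martingale in the filtration of the slope, so the same is true for $h^{\theta,\f_\lambda}$.

In the latter case the finite-variation term is adapted to that filtration. Hence $\br{W_t,\phi}$ is adapted to it too, and is a martingale in it. The finite-variation term is thus a continuous martingale, so it vanishes. This contradicts \eqref{eq:nonconst}.

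\subsection{Case 2: $\lambda_\e\to\infty$ and $\lambda_\e\prec1$}
The propositions of Section \ref{s:out} and Lemma \ref{lem:approx} apply. By (ii), $\|u\|_{\C_T\C^{-\gamma}}$ is tight for every $\gamma>0$. Proposition \ref{p:apriori} gives $\sup_{t\le\tau}\|u_t\|_{\C^1}\prec\delta^{-1}$. Interpolating, with $\gamma=\kappa/2$, shows that $\tau=T$ with probability tending to $1$.

Now take $\gamma=1/200$. In this case, implicit constants may be random but are tight. The norms of $\ssb_\e$ and $X'$ in $\C_T\C^{-\gamma}$ are tight, and hence so is that of $v'=u-X'$. Put $y=1+\|v'\|_{\C_T\C^{1/8}}$. Interpolation gives $\|v'\|_{\C_T\C^{2\gamma}}\lesssim y^{24\gamma}$. Therefore
\[
\N_\e(v)=\theta_\e\A(\sX^\e+v)+\f_\e+\mathscr R,\qquad\|\mathscr R\|_{L^4_T\C^{-1/16}}\lesssim y^{48\gamma}\le y^{1/4}.
\]
The first two terms are $\lesssim\lambda_\e^2$ in the same norm. By \eqref{eq:approx}, $y\lesssim\lambda_\e^2+y^{1/4}$. So $y\lesssim\lambda_\e^2$, and the norm of $\mathscr R$ is $\lesssim\lambda_\e^{1/2}$.

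Test the weak form of \eqref{eq:approx} against $\phi=\varphi'$. The terms coming from $(\partial_t-\Delta)v$ involve only $v'$, so they are tight. Divide by $\theta_\e$. Uniformly in $t$ and in probability, we obtain
\[
\int_0^t\br{\A Y_s,\phi}ds+t\,\theta_\e^{-1}\br{\f_\e,K\phi}\longrightarrow0 .
\]
By (ii), $\int_0^t\br{\A h^{0,0}_s,\phi}ds$ is then linear in $t$. This contradicts \eqref{eq:nonconst}.

\subsection{Case 3: $\lambda_\e\ge\e^{-c}$ for some $c\in(0,\frac14]$}
We show that the first deposit is already too rough. We may assume $A\ge1$. Set
\[
\gamma=c/4,\qquad\alpha=\gamma/(8A),\qquad t_1=\e^\gamma\min(\e\eta,\e^{1/4}\eta^2),\qquad r=\e^{\gamma/4}\eta .
\]
For $t\le t_1$, Duhamel's formula gives
\[
\|I'_t\|_{\C^\alpha}\lesssim\e^{1/4}+\e^\gamma\eta^{-\alpha}\sup_{s\le t}V_s .
\]
Also $V_s\le1+\|I_s'\|_\infty$ and $\eta^{-\alpha}\le\e^{-\gamma/8}$. So $\|m_t\|_{\C^\alpha}\le1$ and $1\le V_t\le2$ on $[0,t_1]$.

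Take a smooth $f\ge0$ with $f(q_0)=0$, with $f=1$ outside the $r$-neighbourhood of $q_0$, and with $\|f\|_{\C^{1+\alpha}}\lesssim r^{-1-\alpha}$. By optional stopping and Lemma \ref{lem:schauder}(a), the particle leaves this neighbourhood by time $t_1$ with probability
\[
\lesssim\e^{-1}t_1r^{-1-\alpha}\le\e^{\gamma/2}.
\]
Suppose that it does not leave. Since $t_1\ll\eta^2$ and $r\ll\eta$, for each fixed $y\in\R$ we have
\[
Y_{t_1}(q_0+\eta y)=P_{t_1}Y_0(q_0+\eta y)-\frac{t_1}\delta+\frac{\sK(y)+o(1)}{\delta\eta}\int_0^{t_1}V_s\,ds .
\]
Compare two values of $y$ at which $\sK$ differs. The $\beta$-H\"older seminorm of $Y_{t_1}$ is at least a constant times
\[
\delta^{-1}t_1\eta^{-1-\beta}=\e^\gamma\eta^{1-\beta}\min(\lambda_\e,\e^{-1/4})\ge\e^{\gamma+A(1-\beta)-c},
\]
minus $O(1)$. This diverges when $1-\beta\le c/(4A)$, contradicting (ii). \qed

\appendix

\section{Deterministic estimates for the Dirichlet-to-Neumann map}

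We write $O(\br k^{-\infty})$ for a function whose $\C^N$ norms all decay faster than any power of $\br k$. That $\LL+|D|$ is smoothing in the plane is known \cite{Edw}. We include a proof because we also need the harmonic extensions.

\begin{lemma}\label{lem:modes}
Let $U_k$ be the harmonic extension of $e_k$. In the collar,
\[
(\partial_x,\partial_\rho)U_k=e_k\big[(ik,-|k|)e^{-|k|\rho}+\mathbf r_k\big]+O(\br k^{-\infty}),\qquad|\partial_x^\nu\mathbf r_k|\lesssim_\nu e^{-|k|\rho/2}.
\]
The operators $\LL+|D|$ and $G-G^\flat$ have smooth kernels. Uniformly in $\mu\ge0$,
\begin{equation}\label{eq:res}
R_\mu e_k=\frac{\mathbf 1_{k\ne0}}{\mu+|k|}\,e_k+O(\br k^{-\infty}),
\end{equation}
where the first term is zero if $k=0$. For some $c>0$ and all $\alpha\le\alpha'$,
\begin{equation}\label{eq:semi}
\|e^{t\LL}\Pi g\|_{\C^{\alpha'}}\lesssim t^{\alpha-\alpha'}e^{-ct}\|g\|_{\C^\alpha},\qquad\|e^{t\LL}\Pi g\|_\infty\lesssim t^{-1}e^{-ct}\sup_k|\hat g(k)| .
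\end{equation}
\end{lemma}

\begin{proof}
Solve the Cauchy--Riemann equation $\partial_\rho\Phi=ia^{-1}\partial_x\Phi$, with $\Phi|_{\rho=0}=x$, as a formal power series in $\rho$. Borel's lemma gives a smooth $\Phi=x+i\rho+O(\rho^2)$, with $\Phi-x$ periodic, that solves this equation to infinite order at $\rho=0$.

For $k>0$, cut off $L^{-1/2}e^{ik\Phi}$ to a thin collar of the relevant component, on which $\operatorname{Im}\Phi\ge3\rho/4$. The Laplacian of the result is $O(k^{-\infty})$, because $\rho^Ne^{-k\rho/2}\lesssim k^{-N}$. By elliptic regularity, it differs from $U_k$ by $O(k^{-\infty})$. Differentiating it gives the first claim, and also $\LL e_k=-ke_k+O(k^{-\infty})$. Negative $k$ follow by conjugation, and $k=0$ is absorbed in the remainder. Hence $\LL+|D|$ is smoothing.

It follows that powers of $1-\LL$ define the Sobolev norms. The operator $\LL$ is self-adjoint, nonpositive, and vanishes only on constants. So on every Sobolev space $R_\mu$ is uniformly bounded, and $e^{t\LL}\Pi=O(e^{-ct})$.

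Applying $R_\mu$ to $(\mu-\LL)e_k=(\mu+|k|)e_k+O(\br k^{-\infty})$ gives \eqref{eq:res}. The case $\mu=0$ gives the claim about $G$. By Duhamel's formula, $e^{t\LL}\Pi$ differs from the multiplier $e^{-t|k|}\mathbf 1_{k\ne0}$ by a smooth kernel with all norms $O(e^{-ct})$. So \eqref{eq:semi} follows from the same bounds for the Poisson kernel.
\end{proof}

\begin{lemma}\label{lem:schauder}
Let $0<\alpha<1$, let $m\ge0$, and suppose $\|m\|_{\C^\alpha}\le1$.

\textup{(a)} There is a bounded bilinear map $(m,f)\mapsto\dot\LL[m]f$ from $\C^\alpha\times\C^{1+\alpha}$ to $\C^\alpha$ such that
\[
\|(\LL_m-\LL-\dot\LL[m])f\|_{\C^\alpha}\lesssim\|m\|_{\C^\alpha}^2\|f\|_{\C^{1+\alpha}}.
\]
In particular, $\LL_m-\LL$ has norm $\lesssim\|m\|_{\C^\alpha}$ from $\C^{1+\alpha}$ to $\C^\alpha$.

\textup{(b)} With $\varpi_x$ and $[f]_x$ as in Section \ref{s:apriori},
\[
|\LL f|\lesssim\frac{[f]_x}{\varpi_x},\qquad|(\LL_m-\LL)f|\lesssim\log(1/\eta)\,\|m\|_{\C^\alpha}\frac{[f]_x}{\varpi_x}.
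\]
\end{lemma}

\begin{proof}
In Euclidean coordinates, the $\mathbf g_m$-harmonic extension $U^m$ of $f$ solves $\dv(\mathbf A_m\nabla U^m)=0$. Here $\mathbf A_m$ is uniformly elliptic, and $\mathbf A_m=\mathrm{Id}+\dot{\mathbf A}[m]+O(\|m\|^2_{\C^\alpha})$ in $\C^\alpha(\mathbb M)$, with $\dot{\mathbf A}$ linear. Let $U=U^0$.

We use the Schauder estimate for $\dv(\mathbf A_m\nabla w)=\dv F$ with boundary values $g$ \cite[Sections 8.10--8.11]{GT}:
\[
\|w\|_{\C^{1+\alpha}}\lesssim\|F\|_{\C^\alpha}+\|g\|_{\C^{1+\alpha}}.
\]
Its local version holds on the inner half of a unit half-disc, with the $L^2$ norm of $w$ on the half-disc added on the right.

(a) Let $\dot U$ solve $\dv\nabla\dot U=-\dv(\dot{\mathbf A}[m]\nabla U)$ with zero boundary values, and put $\dot\LL[m]f=\partial_\rho\dot U|_\Sigma$. The function $w=U^m-U-\dot U$ vanishes on $\Sigma$ and solves the equation above with
\[
F=-(\mathbf A_m-\mathrm{Id}-\dot{\mathbf A}[m])\nabla U-(\mathbf A_m-\mathrm{Id})\nabla\dot U .
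\]
Apply the Schauder estimate to $U$, $\dot U$ and $w$ in turn.

(b) Fix $z\in\Sigma$. Let $d$ be a small constant times $\varpi_x(z)$, and let $\mathbb B$ be the part of $\mathbb M$ within distance $d$ of $z$. Rescale $\mathbb B$ to unit size. By the maximum principle, $|U|\le[f]_x$. The local estimate then bounds the rescaled $\C^{1+\alpha}$ norm of $U$ on the inner half of $\mathbb B$ by $C[f]_x$. This gives the first claim.

Next, $w=U^m-U$ vanishes on $\Sigma$ and has source $F=-(\mathbf A_m-\mathrm{Id})\nabla U$. Poincar\'e's inequality and the energy estimate give
\[
d^{-1}\|w\|_{L^2(\mathbb B)}\lesssim\|\nabla w\|_{L^2(\mathbb M)}\lesssim\|m\|_\infty\|f\|_{H^{1/2}}.
\]
In the double integral defining the $H^{1/2}$ norm, split at $|y-y'|=\varpi_x(y)/2$. This gives $\|f\|^2_{H^{1/2}}\lesssim[f]_x^2\int\varpi_x^{-1}\lesssim[f]_x^2\log(1/\eta)$. The local estimate for $w$ now proves the second claim.
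\end{proof}

\begin{lemma}\label{lem:B}
Let $\phi=e_j$ and $\psi=G\phi$, and let $B$ be as in \eqref{eq:B}. For all $N$, uniformly in $\mu\ge0$,
\begin{align}
\textstyle\int Bm&=\tfrac12\br{m,\phi},\label{eq:B0}\\
|B(k,n)|&\lesssim\br{n+j-k}^{-N},\label{eq:B1}\\
|(R_\mu B)(k,n)|&\lesssim\br k^{-1}\br{n+j-k}^{-N},\label{eq:M1}\\
(R_\mu B)(k,n)&=-\frac{i\sgn k}{2(\mu+|k|)}\br{\psi'e_n,\bar e_k}+O\big(\br j^C\br k^{-2}\br{n-k}^{-3}\big),\label{eq:M2}\\
|(R_\mu B)(n,n)|&\lesssim\br n^{-3/2}\br j^{-N}.\label{eq:M3}
\end{align}
Here $n+j-k$ is the sum of the frequencies, whatever their components. The first term in \eqref{eq:M2} is omitted when $k=0$.
\end{lemma}

\begin{proof}
Let $U$ and $\tilde U$ be the harmonic extensions of $\psi$ and of a test function $g$. Green's formula reads
\[
-\int_\Sigma\sqrt{1+m}\;g\,\LL_m\psi=\int_{\mathbb M}\mathbf A_m\nabla U^m\cdot\nabla\tilde U .
\]
Differentiate at $m=0$. The term containing $\dot U$ vanishes, because $\tilde U$ is harmonic. We get
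\begin{equation}\label{eq:green}
\br{\dot\LL[m]\psi,g}=-\tfrac12\br{m\LL\psi,g}-\tfrac12\iint\vartheta m\big(a^{-1}U_\rho\tilde U_\rho-a^{-3}U_x\tilde U_x\big)dx\,d\rho .
\end{equation}
Taking $g=1$ gives \eqref{eq:B0}.

Now take $m=e_n$ and $g=\bar e_k$, and use Lemma \ref{lem:modes}. Up to $O(\br j^{-\infty})$, the gradient of $U$ is $e_j$ times an amplitude with bounded $x$-derivatives. Up to $O(\br k^{-\infty})$, the gradient of $\tilde U$ is $\bar e_k$ times an amplitude whose $x$-derivatives are $O(\br ke^{-|k|\rho/2})$. Integration by parts in $x$ bounds the double integral by $\br{n+j-k}^{-N}$. The boundary term in \eqref{eq:green} and the term $\frac12\phi\int m$ in \eqref{eq:B} obey the same bound. This proves \eqref{eq:B1}.

For the leading term, use
\[
\vartheta a^{-1}U_\rho=\LL\psi+O(\rho),\qquad\vartheta a^{-3}U_x=\psi'+O(\rho),
\]
together with the expansion of $\nabla\tilde U$. For $k\ne0$, the double integral in \eqref{eq:green} equals
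\[
\br{e_n(-\LL\psi+i\sgn(k)\psi'),\bar e_k}
\]
plus an error. The $\rho$-integrals of the errors are $O(\br k^{-1})$, and three integrations by parts in $x$ give the factor $\br j^C\br{n-k}^{-3}$. The terms with $\LL\psi$ cancel in \eqref{eq:green}. The term $\frac12\phi\int m$ contributes only for $k=j$ and $n=0$. Hence
\[
B(k,n)=-\tfrac i2\sgn(k)\br{\psi'e_n,\bar e_k}+O\big(\br j^C\br k^{-1}\br{n-k}^{-3}\big).
\]
For $k=0$ this follows from \eqref{eq:B1}.

Since $(R_\mu B)(k,n)=\br{Be_n,R_\mu\bar e_k}$, the expansion \eqref{eq:res} gives \eqref{eq:M1} and \eqref{eq:M2}. For $k=n$, the main term in \eqref{eq:M2} vanishes, because $\psi'$ has zero integral on each component. The geometric mean of the two resulting bounds gives \eqref{eq:M3}.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $p^{x,\nu}_s(z)=\partial_x^\nu(P_sK)(x,z)$ and $r_s=\sqrt s+\eta$. For $s\le T$ and each integer $\nu\ge0$,
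\[
|p^{x,\nu}_s|\lesssim\frac{r_s^{-\nu}}{\varpi_x},\qquad\int|p^{x,\nu}_s(z)|\,dx\lesssim r_s^{-\nu},\qquad[Gp^{x,\nu}_s]_x\lesssim r_s^{-\nu}\log(1/\eta).
\]
Also $[GP_{r^2}(x,\cdot)]_x\lesssim\log(1/\eta)$ for $\eta\le r\le1$.
\end{lemma}

\begin{proof}
We have $\ssp_s*K=r_s^{-1}J(\cdot/r_s)$, with $J$ in a bounded set of Schwartz functions. This gives the first two bounds.

The kernel of $G^\flat$ is logarithmic, and its $n$-th derivative is $O(|y|^{-n})$ for $n\ge1$. Consider its convolution with $r_s^{-1}J(\cdot/r_s)$ at a point $y$. Split the kernel smoothly at distance $(r_s+|y|)/4$ from its singularity. Put the derivatives on $J$ in the inner piece, and on the kernel in the outer piece. The $n$-th derivative of the convolution is then $O((r_s+|y|)^{-n}\log(1/\eta))$. Take $n=\nu,\nu+1,\nu+2$.

The smooth kernel $G-G^\flat$ contributes $O(1)$. The same argument applies to $P_{r^2}$.
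\end{proof}

\end{document}
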